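\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\LL}{{\mathbb{L}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Gh}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Lh}{{\mathcal L}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\MUlog}{MU_{\log}}
\newcommand{\MUh}{\widehat{MU}{}}
\newcommand{\Omtop}{\Omega_{\mathrm{top}}}
\newcommand{\Omalg}{\Omega_{\mathrm{alg}}}
\newcommand{\CHalg}{CH_{\mathrm{alg}}}
\newcommand{\Hab}{H_{\mathrm{ab}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\clh}{\widehat{\mathrm{cl}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\newtheorem{theorem}{Theorem}[section]
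\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An inversion theorem for the Abel-Jacobi invariant of cobordant cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Quick's description of the Abel-Jacobi invariant in Hodge filtered complex cobordism. Every connected finite complex $K$ is a stable summand of a smooth projective variety in such a way that each element of $MU^{2p-1}(K)\otimes\R/\Z$ is the Abel-Jacobi invariant of an algebraic cobordism cycle and each element of $MU^{2p}(K)$ is algebraic. A second version of the theorem produces cycles which are not algebraically trivial. We deduce that the invariant detects elements of Griffiths groups whose Deligne class and complex cobordism class both vanish. For each level of the Brown-Peterson tower we find the exact codimension in which it begins to see more of the Chow group than that level does.
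\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety. Jacobi inversion and the Lefschetz theorem on $(1,1)$-classes say that the cycle map from $CH^1(X)$ to Deligne cohomology is surjective. In higher codimension this fails, and one of the reasons is topological. By the work of Atiyah and Hirzebruch \cite{ah} and Totaro \cite{totaro}, the class of an algebraic cycle lifts to complex cobordism. Hopkins and Quick \cite{hq} built this constraint into Deligne cohomology. Their Hodge filtered cobordism groups receive a map from the algebraic cobordism $\Omega^*(X)$ of Levine and Morel \cite{lm}, and there is a commutative diagram with exact bottom row
\begin{equation}\label{omdiagram}
\xymatrix@C=1.4pc{
 & \Omtop^p(X) \ar[d]_{\Phi_{MU}} \ar[r] & \Omega^p(X) \ar[d]_{\varphi_{\MUlog}} \ar[dr]^{\varphi_{MU}} & & \\
0 \ar[r] & J_{MU}^{2p-1}(X) \ar[r] & \MUlog^{2p}(p)(X) \ar[r] & \mathrm{Hdg}_{MU}^{2p}(X) \ar[r] & 0.}
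\end{equation}
Here $\Omtop^p(X)$ is the kernel of $\varphi_{MU}$. The map $\Phi_{MU}$ refines $\Phi\circ\theta$, where $\theta\colon\Omega^p(X)\to CH^p(X)$ is the natural surjection and $\Phi$ is the Abel-Jacobi map of Griffiths.

The main theorem of Quick's paper \cite[Theorem 4.8 and Remark 4.9]{quick} computes $\Phi_{MU}(\alpha)$ from a null-homotopy of the class of $\alpha$, as an element of
\[
J_{MU}^{2p-1}(X)\cong MU^{2p-1}(X)\otimes\R/\Z .
\]
It does not say which elements arise, and so it leaves open how much stronger $\Phi_{MU}$ is than $\Phi$. The cycles of \cite[\S 7.3]{hq} on which $\Phi_{MU}$ gives new information lie in the kernel of $\theta$. Quick asks in \cite[Remark 4.11]{quick} for a cycle with $\Phi(\theta\alpha)=0$, $\theta\alpha\neq0$ and $\Phi_{MU}(\alpha)\ne0$. Haus and Quick \cite{hausquick} later gave a geometric formula for $\Phi_{MU}$ on compact K\"ahler manifolds. They also point to the lack of compact examples in which the Jacobian $J_{MU}^{2p-1}(X)$, taken modulo the coefficients of nonzero degree, differs from that of Griffiths.

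The groups $MU^{2p-1}(X)\otimes\R/\Z$ and $MU^{2p}(X)$ make sense for every finite complex. We show that, in this generality, all of their elements come from algebraic cycles. Let $K$ be a connected finite complex of dimension $d\ge1$. Theorem \ref{mainthm} provides a smooth projective variety $X$ of dimension $d$ and a map $f\colon K\to X$ with a stable retraction $r$ such that, for all $p$,
\begin{align*}
r^*\bigl(MU^{2p-1}(K)\otimes\R/\Z\bigr)&\subseteq\Phi_{MU}\bigl(\Omtop^p(X)\bigr),\\
r^*MU^{2p}(K)&\subseteq\varphi_{MU}\bigl(\Omega^p(X)\bigr).
\end{align*}
The dimension of $X$ cannot be lowered in general. Since $r^*$ is split injective in every cohomology theory, the invariants of the cycles satisfy exactly the same stable relations as the given classes on $K$. In particular, lifting to complex cobordism is the only universal obstruction to algebraicity in stable homotopy theory. The cycles in the first inclusion are algebraically trivial. If $H^1(K;\Q)=0$, a second version of the theorem realizes any finite subgroup of $MU^{2p-1}(K)\otimes\R/\Z$ by torsion cycles whose invariants survive modulo algebraic equivalence.

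We apply this to Chow groups. Let $\LL=MU^*(\mathrm{pt})$. Diagram \eqref{omdiagram} induces the cycle map
\[
\clh\colon CH^*(X)=\Omega^*(X)\otimes_{\LL}\Z\longrightarrow\MUlog^{2*}(*)(X)\otimes_{\LL}\Z
\]
of \cite{hq}, which refines both the Deligne class and Totaro's class. We consider cycles $\theta\alpha$ with $\alpha\in\Omtop^p(X)$ and $\Phi(\theta\alpha)=0$, so that both of these classes vanish. For $p\le2$ we show that $\clh(\theta\alpha)$ vanishes as well. For every $p\ge3$ the map $\clh$ detects arbitrary finite abelian groups of such cycles in the Griffiths group (Theorem \ref{groups}). This answers Quick's question, with cycles that are nontrivial even modulo algebraic equivalence. More generally, let $\ell$ be a prime. The vanishing of the Abel-Jacobi invariant for the truncated Brown-Peterson spectrum $\BP{n}$ forces $\clh(\theta\alpha)$ to vanish $\ell$-locally, for all $X$ and $\alpha$, if and only if
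\[
p\le 2+\ell+\dots+\ell^n
\]
(Theorem \ref{tower}). So no finite level of the Brown-Peterson tower suffices.

Let us relate this to other work. Torsion classes in Griffiths groups with trivial Abel-Jacobi invariant were found by Totaro \cite{totaro}, using his primary invariant, and by Soul\'e and Voisin \cite{sv}, Schreieder \cite{schreieder} and Alexandrou \cite{alexandrou}, using degenerations. Ottem and Suzuki \cite{os} found algebraically trivial cycles in the kernel of $\Phi$ which are detected by Walker's lift of $\Phi$ to an isogenous torus. Our classes are detected by the secondary cobordism invariant. The construction of $X$ ends, like that of Godeaux-Serre varieties, with a linear section which avoids a locus of high codimension. Before that we use Gabber's affine base change theorem \cite{gabber} and an explicit form of the principle that root stacks approximate the complement of a divisor, for which see \cite{csst}. The idea of representing cobordism by finite local complete intersections is due to Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{ehksy}. We prove the topological statement we need directly. The use of Wilson's splitting theorem and of products of Milnor operations for algebraic cycles follows \cite{totaro} and \cite{quickbp}.

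The paper is organized as follows. In Section 2 we show how to kill torsion obstructions by passing to a new projective variety. In Section 3 we represent even cobordism classes by algebraic cycles. Section 4 contains the main theorem, and Section 5 its applications to Griffiths groups.

\section{Approximation by smooth projective varieties}

Given a map from a finite complex $K$ to a smooth projective variety $Y$, we factor it through a second such variety on which a prescribed relative cohomology class vanishes. We first construct a singular affine scheme, then a smooth affine variety, and finally a projective one.

Varieties are complex and irreducible, and we use the same symbol for a scheme and its space of complex points. For a map $K\to Y$ and a spectrum $E$, we write $E^*(Y,K)$ for the reduced cohomology of the mapping cone. Coefficients are introduced by smashing with a Moore spectrum. A map is $k$-connected if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

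\subsection{Affine models}

\begin{defn}
A \emph{finite tower} is a composite of finitely many principal fibrations, each of which is classified by a map to some $K(A,j)$ with $A$ a finite abelian group and $j\ge1$.
\end{defn}

\begin{lemma}\label{affine}
Let $S$ be an affine scheme of finite type over $\C$, let $F\to S$ be a finite tower, and let $k\ge0$. There are an affine $S$-scheme $Z$ of finite type and a $k$-connected continuous map $Z\to F$ over $S$.
\end{lemma}

\begin{proof}
The pullback of a $k$-connected map along a fibration is $k$-connected. By induction we may therefore assume that $F$ is classified by a single class $c\in H^j(S;A)$.

By Artin's comparison theorem and Verdier's hypercovering theorem, $c$ is represented by a simplicial map $U_\bullet\to K(A,j)_\bullet$, where $U_\bullet\to S$ is an \'etale hypercover by affine schemes and $K(A,j)_\bullet$ is the standard simplicial model. Pull back the standard Kan fibration over $K(A,j)_\bullet$ with contractible total space. This total space is finite in each degree, so the result is a simplicial affine $S$-scheme $V_\bullet$ of finite type in each degree. The map $|U_\bullet|\to S$ is a weak equivalence \cite[\S\S 4, 5]{di}. Realization preserves pullbacks and takes Kan fibrations to Serre fibrations. Hence $|V_\bullet|$ is weakly equivalent to $F$ over $S$.

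For $\emptyset\ne I\subseteq\{0,\dots,k\}$ put $V_I=V_{|I|-1}$. For $J\subseteq I$ there is a face map $V_I\to V_J$, $v\mapsto v|_J$. By cofinality \cite[Lemma 1.2.4.17]{lurie}, $\hocolim_IV_I$ is equivalent to the $k$-skeleton of $|V_\bullet|$. Its map to $|V_\bullet|$ is thus $k$-connected. It remains to find an affine model for this homotopy colimit.

Choose closed embeddings $e_J\colon V_J\to\A^{n_J}$. Let $Z_I\subseteq S\times\prod_J\A^{n_J}$ consist of the points $(s,(a_J))$ for which there is a $v\in V_I$ over $s$ with $a_J=e_J(v|_J)$ for all $J\subseteq I$. This is a closed subscheme, isomorphic to the product of $V_I$ with an affine space. For $J\subseteq I$ we have $Z_I\subseteq Z_J$, compatibly with the face maps. Let $\Delta^I\subseteq\A^{k+1}$ be given by $\sum t_i=1$ and $t_i=0$ for $i\notin I$, and set
\[
Z=\bigcup_I\Delta^I\times Z_I\subseteq\A^{k+1}\times S\times\prod_J\A^{n_J}.
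\]
The part of this union with $|I|\le m$ is obtained from the part with $|I|<m$ by attaching the spaces $\Delta^I\times Z_I$ along $\partial\Delta^I\times Z_I$. If we replace each $\Delta^I$ by the topological simplex it contains, we obtain the usual model of $\hocolim_IZ_I\simeq\hocolim_IV_I$. This replacement does not change the homotopy type of the pair $(\Delta^I,\partial\Delta^I)$. So $Z$ is weakly equivalent to $\hocolim_IV_I$ over $S$ by the gluing lemma. Since $Z$ is triangulable and $F\to S$ is a fibration, we obtain the desired map.
\end{proof}

\begin{lemma}\label{extend}
Let $F\to Y$ be a finite tower. Let $B\to T_\lambda\to Y$ be a cofiltered system of factorizations of a map $B\to Y$, all spaces having the homotopy type of CW complexes. Assume that $\colim_\lambda H^*(T_\lambda,B;A)=0$ for all finite abelian groups $A$. Then every lift $B\to F$ extends, up to homotopy over $Y$, to a lift $T_\lambda\to F$ for some $\lambda$.
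\end{lemma}

\begin{proof}
At each stage of the tower there is a single obstruction, which lies in a group $H^j(T_\lambda,B;A)$. It vanishes further out in the system.
\end{proof}

\subsection{Roots of a boundary divisor}

We say that a smooth variety $W$ is \emph{$m$-projective} if $\dim W>m$ and $W$ is open in a projective variety with complement of codimension $>m$. A smooth variety which is finite and surjective over an $m$-projective one is $m$-projective, as one sees by normalizing the compactification. If $W$ is $m$-projective and $m\ge1$, then a general linear section $X\subset W$ of dimension $m$ is smooth and projective. The inclusion $X\to W$ is $m$-connected by the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S 1.2]{gm}.

\begin{lemma}\label{roots}
Let $U$ be the complement of a nonempty simple normal crossing divisor in a smooth projective variety $\overline U$, and let $m\ge1$. There are smooth $m$-projective varieties $W_N$, $N\ge1$, and factorizations $U\to W_N\to\overline U$ of the inclusion, forming an inverse system under divisibility, such that
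\begin{enumerate}
\item $\colim_NH^*(W_N,U;A)=0$ for every finite abelian group $A$;
\item the kernel of $CH^*(\overline U)\to CH^*(U)$ pulls back into $N\cdot CH^*(W_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_k$ be the components of the divisor, and let $s_i$ be the canonical section of $\Oh(D_i)$. Consider the tuples $(x,(a_i,b_i,\phi_i,t_i)_{i\le k})$ with $x\in\overline U$ and
\[
a_i,b_i\in\C^{m+1}\setminus0,\quad\phi_i\in\Oh(D_i)_x\setminus0,\quad t_i\in\C,\quad t_i^N\phi_i=s_i(x).
\]
Let $W_N$ be the quotient by the free action of $(\C^*\times\C^*)^k$ whose $i$th factor acts by
\[
(\lambda,\mu)\cdot(a_i,b_i,\phi_i,t_i)=(\lambda a_i,\mu b_i,(\lambda/\mu)^N\phi_i,(\mu/\lambda)t_i).
\]
It is a scheme, affine over $\overline U\times(\PP^m\times\PP^m)^k$. Near a given point, the $i$th equation can be solved for $\phi_i$ if $s_i(x)\neq0$, and for the local coordinate $s_i$ otherwise. Hence $W_N$ is smooth and the divisors $D_i'=\{t_i=0\}$ have simple normal crossings. The coordinates $[t_ia_i:b_i]$ identify their complement with $U\times G^k$, where
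\[
G=\{[a:b]\in\PP^{2m+1}\mid a\ne0,\ b\ne0\}.
\]
In particular, $W_N$ is connected. We embed $U$ using the point $[1:\dots:1]\in G$. The transition map $\psi_n\colon W_{nN}\to W_N$ raises $t_i$ and all coordinates of $a_i$ and $b_i$ to the $n$th power. It is finite and surjective, and it is the identity on $U$.

For $N=1$ the $t_i$ are determined by the other coordinates. The points $[a_i:\phi_ib_i]$ identify $W_1$ with an open subset of the fiber product over $\overline U$ of the bundles of lines in $\Oh^{m+1}\oplus\Oh(D_i)^{m+1}$. Its complement has codimension $m+1$. So $W_1$, and with it every $W_N$, is $m$-projective.

The kernel in (2) is generated by pushforwards from the $D_i$. Since $D_i$ pulls back to $ND_i'$, the pushforward of $z\in CH^*(D_i)$ pulls back to $N$ times the pushforward of $z|_{D_i'}$. This proves (2).

For (1), suppose that $nA=0$. Filter $W_N$ by $W^{-1}=U$ and the open subsets $W^q$, $0\le q\le k$, on which at most $q$ of the $t_i$ vanish. The map $\psi_n$ respects these filtrations. We claim that it induces zero on each $H^*(W^q,W^{q-1};A)$.

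For $q\ge1$, the set $W^q\setminus W^{q-1}$ is a closed submanifold of $W^q$ of codimension $q$, and $\psi_n$ pulls back its integral Thom class to $n^q$ times the Thom class. The claim follows from the Thom isomorphism. For $q=0$, note that $G$ is a bundle over $\PP^m$ with fiber $\C^{m+1}\setminus0$. Thus $H^*(G;\Z)=\Z[h]/(h^{m+1})\otimes\Lambda[\epsilon]$ with $|h|=2$ and $|\epsilon|=2m+1$, and we have $\psi_n^*h=nh$ and $\psi_n^*\epsilon=n^{m+1}\epsilon$. The claim follows from the K\"unneth formula.

The exact sequences of the triples $(W_N,W^q,W^{q-1})$ now show that $\psi_{n^{k+1}}$ induces zero on $H^*(W_N,U;A)$.
\end{proof}

\subsection{Killing relative classes}

\begin{prop}\label{approx}
Let $g\colon K\to Y$ be a map from a connected finite complex to a smooth projective variety, and let $d>\dim K$. Let $E$ be a spectrum with finitely generated homotopy groups, and let $e\in E^0(Y,K;\Q/\Z)$. Let finitely many homogeneous classes $\delta_a\in CH^*(Y)_\Q$ with $g^*\cl(\delta_a)=0$ be given. Then there are a smooth projective variety $X$ of dimension $d$, a morphism $\pi\colon X\to Y$, a map $f\colon K\to X$ and a homotopy $\pi f\simeq g$ with the following properties.
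\begin{enumerate}
\item The class $\pi^*e\in E^0(X,K;\Q/\Z)$ is zero.
\item Each $\pi^*\delta_a$ lies in the image of $CH^*(X)\to CH^*(X)_\Q$.
\item If $Y$ is simply connected, or if $\pi_iE=0$ for $i\le1$, there are morphisms of Hodge structures $\rho\colon H^i(X;\Q)\to H^i(Y;\Q)$ with $f^*=g^*\rho$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
The class $e$ comes from $E^0(Y,K;\Z/n)$ for some $n$. So it gives a pointed map from $Y\cup CK$ to the base point component $P$ of $\Omega^\infty\tau_{\le2d}(E/n)$. In the situation of (3), one of these two spaces is simply connected, and we replace $P$ by its universal cover. Let $F$ be the homotopy fiber of $Y\to P$. The Postnikov tower of $P$ exhibits $F\to Y$ as a finite tower, and the cone $CK$ provides a lift $\tilde g\colon K\to F$. The composite $F\cup CK\to Y\cup CK\to P$ is null. Since $X\cup CK$ will have dimension $2d$, property (1) holds as soon as $\pi$ has a lift $\tilde\pi\colon X\to F$ with $\tilde\pi f\simeq\tilde g$.

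By Jouanolou's trick there is an affine variety $Y'$ which is a torsor under a vector bundle on $Y$. The classes $\delta_a$ of codimension zero vanish. For each of the others choose $\xi_a\in K_0(Y)$ whose Chern character is a nonzero multiple of $\delta_a$. The class $g^*\xi_a$ in topological $K$-theory is torsion, and after multiplying $\xi_a$ we may assume that it is zero. On $Y'$ we can write $\xi_a=[V_a]-[\Oh^{n_a}]$ with $V_a$ a vector bundle of rank $n_a>\dim K$. Then $V_a$ is trivial on $K$. Hence $g$ lifts to the fiber product $S$ of the frame bundles of the $V_a$. This is a smooth affine variety on which all $\delta_a$ vanish.

Lemma \ref{affine} gives an affine $S$-scheme $Z$ and a $d$-connected map $Z\to S\times_YF$. The two lifts of $g$ define a map $K\to S\times_YF$, which we lift to $Z$ up to homotopy. We replace $Z$ by the connected component which receives $K$.

Embed $Z$ as a closed subscheme of $S\times\A^k$ with $k\ge1$. Gabber's theorem \cite{gabber} says that for a henselian pair $(B,I)$ the rings $B$ and $B/I$ have the same \'etale cohomology with torsion coefficients. Together with Artin's comparison theorem, it gives $\colim_UH^*(U,Z;A)=0$ for finite $A$, where $U$ runs through the affine \'etale neighborhoods of $Z$ in $S\times\A^k$. By Lemma \ref{extend}, the map $Z\to F$ extends to one of them. We may take this smooth affine scheme $U$ to be connected.

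Choose a smooth projective compactification $\overline U$ with simple normal crossing boundary to which $U\to Y$ extends. Apply Lemma \ref{roots} with $m=d$. By Lemma \ref{extend}, the map $U\to F$ extends to $W_N$ for all sufficiently divisible $N$. A fixed nonzero multiple of each $\delta_a$ is represented on $\overline U$ by an integral class which vanishes on $U$. So the $\delta_a$ become integral on $W_N$ for sufficiently divisible $N$. Let $X\subset W_N$ be a general linear section of dimension $d$. The map $K\to Z\to U\to W_N$ lifts up to homotopy to a map $f\colon K\to X$. This proves (1) and (2).

In the situation of (3), the fibers of $F\to Y$ are connected and rationally acyclic, and $Z$ was connected from the start. For $i<d$ we have morphisms of mixed Hodge structures
\[
H^i(X;\Q)\xleftarrow{\ \cong\ }H^i(W_N;\Q)\longrightarrow H^i(Z;\Q)\xleftarrow{\ \cong\ }H^i(S;\Q).
\]
The resulting map from $H^i(X;\Q)$ lands in the part of $H^i(S;\Q)$ of weight $i$. Since $S$ is open in a vector bundle over $Y'$, this part is the image of $H^i(Y;\Q)$ by \cite[Corollaire 3.2.17]{hodge}. Polarizable Hodge structures are semisimple, so the map lifts to a morphism $\rho\colon H^i(X;\Q)\to H^i(Y;\Q)$. All maps are compatible with restriction to $K$, and hence $f^*=g^*\rho$. For $i\ge d$ we take $\rho=0$.
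\end{proof}

By taking a wedge of spectra, we can kill finitely many classes $e$ at once.

\begin{defn}
A \emph{stable retraction} of a map $f\colon K\to X$ is a map of spectra $r\colon\Sigma_+^\infty X\to\Sigma_+^\infty K$ such that $r\circ\Sigma_+^\infty f\simeq\mathrm{id}$ and $r^*1=1$ in stable cohomotopy.
\end{defn}

\begin{lemma}\label{retraction}
Let $g\colon K\to Y$ be as above, and let $\sigma\colon H^*(K;\Q)\to H^*(Y;\Q)$ be a graded linear section of $g^*$. For $E=\Sigma_+^\infty K$ there is a class $e_\sigma\in E^0(Y,K;\Q/\Z)$ with the following property. If $g\simeq\pi f$ is a factorization through a variety $X$ with $\pi^*e_\sigma=0$, then $f$ has a stable retraction which induces $\pi^*\sigma$ on rational cohomology.
\end{lemma}

\begin{proof}
The section $\sigma$ corresponds to a map $s\colon\Sigma_+^\infty Y\to E_\Q$ whose restriction to $K$ is the rationalization $E\to E_\Q$. Choose a homotopy expressing this, and let $e_\sigma$ be the induced map from the cofiber of $g$ to the cofiber of $E\to E_\Q$. Then $\pi^*e_\sigma$ is the obstruction to a diagonal filler in
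\[
\xymatrix{
\Sigma_+^\infty K \ar[d]_f \ar@{=}[r] & E \ar[d] \\
\Sigma_+^\infty X \ar[r]_-{s\pi} \ar@{.>}[ur] & E_\Q.}
\]
A base point of $K$ splits off a sphere from $\Sigma_+^\infty K$ and from $\Sigma_+^\infty X$. We let $r$ be the identity on the spheres and the corresponding component of the filler on the reduced summands.
\end{proof}

\section{Algebraic representatives for cobordism classes}

We show that every even cobordism class on a finite complex is pulled back from an algebraic class. The varieties we use parametrize finite schemes with a map to a quadric.

\subsection{Finite local complete intersections}

Let $Q$ be a smooth affine variety. Let $P_n(Q)$ be the scheme of commutative unital algebra structures $A$ on $\C^n$ which are local complete intersections, together with a morphism $\mathrm{Spec}\,A\to Q$. It is open in an affine scheme of finite type with an action of $GL_n$.

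The scheme $P_n(Q)$ is smooth over $P_n(\mathrm{pt})$ because $Q$ is smooth. The scheme $P_n(\mathrm{pt})$ is smooth as well. Indeed, over a local Artin algebra $B$, each local factor of $A$ has the form $B[[z_1,\dots,z_m]]/(f_1,\dots,f_m)$, and any lifts of the $f_i$ define a finite flat lift of this factor. The same argument, with lifts that vanish along a given section, shows that the universal finite scheme over $P_n(Q)$ is smooth. Replacing $f_i$ by $f_i-\epsilon_i$ shows that the \'etale algebras are dense in $P_n(\mathrm{pt})$, and hence in $P_n(Q)$.

Let $\Hh_n(Q)$ be the homotopy quotient of $P_n(Q)$ by $GL_n(\C)$, and let $\Hh(Q)=\coprod_{n\ge0}\Hh_n(Q)$. Equivalently, $\Hh(Q)$ is the realization of the simplicial groupoid $\Gh_\bullet(Q)$ defined as follows. An object of $\Gh_k(Q)$ is a complex vector bundle on the topological $k$-simplex with a continuous family of the above structures on its fibers. The direct product of algebras makes these groupoids symmetric monoidal. The tensor product makes $\Gh_k(\mathrm{pt})$ symmetric bimonoidal, and it makes $\Gh_k(Q)$ a module over $\Gh_k(\mathrm{pt})$. Just as for connective $K$-theory, group completion therefore yields a commutative ring spectrum $M$ from $\Hh(\mathrm{pt})$ and an $M$-module spectrum $M(Q)$ from $\Hh(Q)$; see \cite{ggn}.

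\begin{lemma}\label{orientation}
There is a map of homotopy ring spectra $MU\to M$.
\end{lemma}

\begin{proof}
Let $B$ be the space of finite effective divisors in the open unit disc of $\C$. The little $2$-discs operad acts on $B$: disjoint embeddings $c_i(z)=r_iz+a_i$ send divisors $D_i$ to $\sum c_i(D_i)$. A divisor is a finite local complete intersection. Since the $c_i$ are complex affine maps, they induce an isomorphism of schemes from $\coprod D_i$ to $\sum c_i(D_i)$. By the Chinese remainder theorem this also holds in continuous families. These isomorphisms are compatible with permutations and with composition in the operad. Hence the forgetful map $B\to\Hh(\mathrm{pt})$ is a map of $E_2$-algebras.

The space of divisors of a given degree is contractible, so $B\simeq\mathbb N$. Delooping twice gives a pointed map $K(\Z,2)\to\Omega^\infty\Sigma^2M$ which sends the generator of $\pi_2$ to $1\in\pi_0M$. This is a complex orientation of $M$, and it corresponds to a ring map from $MU$.
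\end{proof}

Fix a point $q_0\in Q$. Adding a disjoint reduced point which maps to $q_0$ defines maps $\Hh_n(Q)\to\Hh_{n+1}(Q)$.

\begin{lemma}\label{completion}
If $Q$ is simply connected, then every $\Hh_n(Q)$ is simply connected, and $\hocolim_n\Hh_n(Q)$ is equivalent to the base point component of $\Omega^\infty M(Q)$.
\end{lemma}

\begin{proof}
The \'etale locus is Zariski open and dense in the smooth scheme $P_n(Q)$, and its homotopy quotient is $(Q^n)_{h\Sigma_n}$. So $\Hh_n(Q)$ is connected and its fundamental group is a quotient of $\Sigma_n$. A transposition is represented by the loop $|t|=1$ in the family $\C[z]/(z^2-t)\times\C^{n-2}$ with the constant map to $q_0$. This family extends over the disc, so the fundamental group is trivial. By the group completion theorem \cite{ms}, the map $\hocolim_n\Hh_n(Q)\to\Omega_0^\infty M(Q)$ is a homology isomorphism. Its source is simply connected and its target is an $H$-space. Hence it is an equivalence.
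\end{proof}

\subsection{Complexes with even cells}

\begin{lemma}\label{evencells}
Let $K$ be a connected finite complex with cells of even dimension only, and let $u\in H^{2p}(K;\Z)$ with $p\ge1$. There are a simply connected smooth projective variety $Y$, a cycle $z\in CH^p(Y)$ and a map $g\colon K\to Y$ with $g^*\cl(z)=u$.
\end{lemma}

\begin{proof}
After collapsing the $(2p-2)$-skeleton we may assume that the $2p$-skeleton of $K$ is a wedge of $2p$-spheres $S_i$. A class in $H^{2p}(K;\Z)$ is determined by its values on the $S_i$. Let $u_i$ be the values of $u$.

Let $Q\subset\A^{2p+1}$ be the quadric $\sum_{j=1}^pa_jb_j=c(1-c)$. It deformation retracts onto the $2p$-sphere given by $b=\bar a$, $c\in\R$. The subvariety $\{a=0,\ c=0\}$ meets this sphere transversally in one point. So its class $y\in CH^p(Q)$ has value $1$ on a generator $\zeta$ of $\pi_{2p}Q$. We have $Q\simeq\Hh_1(Q)$, and we also write $\zeta$ for the images of this generator in $\pi_{2p}\Hh_n(Q)$ and $\pi_{2p}M(Q)$.

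The class $u$ lifts to $\widetilde{MU}{}^{2p}(K)$, since $K$ has only even cells. Lemma \ref{orientation} and the module structure of $M(Q)$ give maps
\[
\Sigma^\infty K\longrightarrow\Sigma^{2p}MU\longrightarrow\Sigma^{2p}M\xrightarrow{\ \zeta\ }M(Q),
\]
whose composite is $u_i\zeta$ on $S_i$. By Lemma \ref{completion} we obtain, for large $n$, a map $K\to\Hh_n(Q)$ which is $u_i\zeta$ on $S_i$.

Let $H$ be the bundle with fiber $P_n(Q)$ associated to the tautological bundle on the Grassmannian of $n$-planes in $\C^m$. For large $m$ it is a smooth quasi-projective variety with a highly connected map to $\Hh_n(Q)$. So $H$ is simply connected, and our map lifts to $H$. Let $\kappa\colon H'\to H$ be the universal finite flat scheme and $\mathrm{ev}\colon H'\to Q$ its universal map. Since $H'$ is smooth, we can put $z=\kappa_*\mathrm{ev}^*y\in CH^p(H)$.

The class $\zeta$ comes from the morphism $Q\to H$ which sends $q$ to $n$ reduced points with images $q,q_0,\dots,q_0$. By base change for the finite flat morphism $\kappa$, the pullback of $z$ to $Q$ is $y$. Thus $\cl(z)$ has value $1$ on $\zeta$, and it pulls back to $u$ on $K$. Finally, let $Y$ be a smooth projective compactification of $H$. It is simply connected, and $z$ extends to it.
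\end{proof}

By a theorem of Quillen \cite[Theorem 5.1]{quillen}, the $\LL$-module $MU^{2*}(K)$ of a connected finite complex is generated by $1$ and the finitely generated group $\bigoplus_{p>0}MU^{2p}(K)$.

\begin{prop}\label{even}
For every connected finite complex $K$ there are a simply connected smooth projective variety $Y_0$ and a map $g_0\colon K\to Y_0$ such that
\[
g_0^*\varphi_{MU}\colon\Omega^*(Y_0)\to MU^{2*}(K)
\]
is surjective and $g_0^*$ vanishes on $H^{\mathrm{odd}}(Y_0;\Q)$.
\end{prop}

\begin{proof}
A finite set of generators of positive degree defines a map from $K$ to a product of spaces $\Omega^\infty\Sigma^{2p}MU$ with $p\ge1$. By Wilson's theorem \cite[Part I]{wilson}, these simply connected spaces have free homology of finite type, concentrated in even degrees. So the map factors through a connected finite complex $K'$ with even cells, and $MU^{2*}(K')\to MU^{2*}(K)$ is surjective.

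Apply Lemma \ref{evencells} to a basis of $\widetilde H^*(K';\Z)$, and let $Y_0$ be the product of the resulting varieties. Lift the cycles to $\Omega^*(Y_0)$. Together with $1$, their images in $MU^*(K')$ lift a basis of $H^*(K';\Z)$. Hence they generate $MU^*(K')$ over $\LL$. The last assertion holds because $g_0$ factors through $K'$.
\end{proof}

We write $\ch\colon MU^*(K)\to H^*(K;\Q)\otimes\LL$ for the Chern-Dold character. It is a rational isomorphism, natural for stable maps. For $\gamma\in\Omega^*(X)$ we abbreviate $\ch(\varphi_{MU}\gamma)$ to $\ch(\gamma)$.

\begin{lemma}\label{denominators}
The components of $\ch(\gamma)$ are classes of rational algebraic cycles. For every $d$ there is an integer $N_d\ge1$ such that $N_d\,\cl(z)\otimes1\in\ch(\Omega^*(X))$ for all smooth projective $X$ of dimension $d$ and all $z\in CH^*(X)$.
\end{lemma}

\begin{proof}
By the Riemann-Roch formula, a generator $[h\colon V\to X]$ has character $\sum_\omega h_*c_\omega(N_h)\otimes b_\omega$. Here $c_\omega(N_h)$ runs through the monomials in the Chern classes of the virtual normal bundle, and the $b_\omega\in\LL_\Q$ are universal, with $b_\emptyset=1$. This proves the first assertion. Let $B$ be a common denominator of the $b_\omega$ of weight at most $d$. Lifting $z\in CH^j(X)$ to $\Omega^j(X)$, we see by descending induction on $j$ that $B^{d-j}\cl(z)\otimes1$ lies in $\ch(\Omega^*(X))$.
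\end{proof}

\section{The values of the generalized Abel-Jacobi invariant}

From now on $X$ is smooth and projective. We collect some properties of $\Phi_{MU}$, construct cycles which account for a single odd sphere, and then prove the main theorem. We suppress all powers of $2\pi i$.

\subsection{Jacobians, torsion classes, and algebraic equivalence}\label{formal}

For a rationally even spectrum $E$ we put $\widehat E^p(X)=E_{\log}^{2p}(p)(X)$. By \cite{hq} and \cite[\S 3]{quick}, this group is defined by the homotopy pullback of the $E$-cohomology of $X$ and the Hodge filtered forms with coefficients in $\pi_*E\otimes\C$, taken over all forms with these coefficients. There is an exact sequence
\begin{equation}\label{ses}
0\to E^{2p-1}(X)\otimes\R/\Z\to\widehat E^p(X)\to E^{2p}(X).
\end{equation}
We need two consequences of the definition.

First, a map $E\to E'$ of rationally even spectra extends to a map of the defining diagrams. The homotopy required for this is unique up to homotopy, because $H^{-1}(E;\pi_*E'\otimes\C)=0$. So \eqref{ses} is a functor of $E$ on the homotopy category, and null maps induce zero. Products are defined on each corner of the diagram. Hence multiplication by $a\in\pi_{2j}MU$ on $\MUh^*(X)$ is induced by the map $a\colon\Sigma^{2j}MU\to MU$.

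Second, the fiber of $MU\to MU_\Q$ maps to the homotopy pullback. This gives a natural $\LL$-linear map
\[
\lambda\colon MU^{2p-1}(X;\Q/\Z)\to\MUh^p(X).
\]
On the subgroup $MU^{2p-1}(X)\otimes\Q/\Z$ it is the inclusion of the torsion points of the Jacobian, and up to sign it lifts the Bockstein to $MU^{2p}(X)$. By \eqref{ses}, the image of $\lambda$ is therefore the torsion subgroup of $\MUh^p(X)$.

Let $\Omalg^p(X)\subseteq\Omtop^p(X)$ be generated by the differences $\Gamma_{t_1}-\Gamma_{t_0}$, where $C$ is a smooth projective curve, $\Gamma\in\Omega^p(X\times C)$ and $t_0,t_1\in C$; compare \cite{kp}. These groups form an $\LL$-module which is preserved by pullbacks. The map $\theta$ sends $\Omalg^p(X)$ onto the group $\CHalg^p(X)$ of algebraically trivial cycles. Let $\Hab(X)\subseteq H^{\mathrm{odd}}(X;\Q)$ be the sum, over all $j$, of the largest Hodge substructure of $H^{2j-1}(X;\Q)$ of type $(j,j-1)+(j-1,j)$.

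\begin{lemma}\label{algtrivial}
Every element of $\Phi_{MU}(\Omalg^p(X))$ is represented by an element of $\Hab(X)\otimes\LL\otimes\R$.
\end{lemma}

\begin{proof}
By \cite[Remark 3.8]{quick}, the class $\varphi_{\MUlog}(\Gamma)$ is represented by a triple $(q,\omega,c)$. Here $q$ is a map representing $\varphi_{MU}(\Gamma)$, $\omega$ is a closed form in $F^p$, and $c$ is a cochain with $\delta c=\omega-\iota^*q$, where $\iota$ is the fundamental cocycle. We may take $\omega$ to be harmonic for a product K\"ahler metric. Then
\[
\omega=\omega'+\sum_k\omega_k\wedge\eta_k+\omega''\wedge\mathrm{vol}_C,
\]
where the $\eta_k$ form a basis of the harmonic $1$-forms on $C$ with rational periods. The classes $[\omega_k]$ are K\"unneth components of rational Hodge classes with respect to $H^1(C;\Q)$. So they lie in $\Hab(X)\otimes\LL$.

The cycle $\Gamma_{t_1}-\Gamma_{t_0}$ is represented by $(q_{t_1}-q_{t_0},0,c_{t_1}-c_{t_0})$. A smooth path $\gamma$ from $t_0$ to $t_1$ gives a null-homotopy $H$ of the first entry. By \cite[Theorem 4.8]{quick}, the Abel-Jacobi invariant is the class of $\iota^*H+c_{t_1}-c_{t_0}$. The slant product of the equation $\delta c=\omega-\iota^*q$ with $\gamma$ shows that this class is $\pm\sum_k(\int_\gamma\eta_k)[\omega_k]$.
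\end{proof}

\subsection{Cycles for odd spheres}

We use the following part of Lefschetz theory \cite[Chapters 2, 3]{voisin}. Let $T$ be a smooth hypersurface section, of dimension $2j-1$, of a smooth projective variety. The vanishing homology of $T$ is spanned by embedded spheres, and the monodromy action on it is absolutely irreducible (see also \cite[Corollaire 5.5]{weil}).

\begin{lemma}\label{quadrics}
Let $j\ge1$, and let $B\subset\PP^{2j+1}$ be a smooth intersection of two quadrics. There is a map $S^{2j-1}\to B$ which is nonzero on $H_{2j-1}(-;\Q)$, and $\Phi_{MU}$ maps $\Omalg^j(B)$ onto $J_{MU}^{2j-1}(B)$.
\end{lemma}

\begin{proof}
The cohomology of $B$ is torsion free. Its odd part lies in degree $2j-1$, has rank $2j$, and is vanishing cohomology. This gives the sphere, and it shows that $J_{MU}^{2j-1}(B)=J^{2j-1}(B)$. By Reid \cite{reid} (see also \cite{donagi}), the Abel-Jacobi map identifies the variety of $(j-1)$-planes in $B$ with $J^{2j-1}(B)$. So $\Phi$ is surjective on $\CHalg^j(B)$.
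\end{proof}

The next lemma is a variant of the argument of Griffiths \cite{griffiths}. The level of a Hodge structure is the largest value of $|a-b|$ for which the type $(a,b)$ occurs.

\begin{lemma}\label{general}
Fix a polarizable Hodge structure $H$ and smooth projective varieties $B_1,\dots,B_s$ of even dimensions $\ge4$, with $s\ge1$. Let $(T_i\subset B_i)$ be a very general tuple of hypersurfaces of large degree, and let $V_i$ be the rational vanishing cohomology of $T_i$. Then $H\otimes V_1\otimes\dots\otimes V_s$ has no nonzero Hodge substructure of level $\le1$.
\end{lemma}

\begin{proof}
There are only countably many rational subspaces. So a Hodge substructure at a very general point remains one under parallel transport, with the same Hodge numbers. The largest substructure of level $\le1$ is therefore invariant under monodromy. By absolute irreducibility it equals $H'\otimes\bigotimes V_i$ for a subspace $H'\subseteq H$, which is then a Hodge substructure. For large degree, $V_i$ contains nonzero holomorphic forms of top degree and so has level $\ge3$. Hence $H'=0$.
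\end{proof}

\begin{lemma}\label{torsioncycle}
Let $j\ge2$ and $n\ge1$. There are a simply connected smooth projective variety $R$ with $H^{2j-1}(R;\Q)=0$, a map $S^{2j-1}\to R$, a torsion cycle $\beta\in\Omega^j(R)$ and a class $b\in MU^{2j-1}(R;\Q/\Z)$ such that $\varphi_{\MUlog}(\beta)=\lambda(b)$ and $b$ restricts to $1/n\in MU^{2j-1}(S^{2j-1};\Q/\Z)=\Q/\Z$.
\end{lemma}

\begin{proof}
Let $m=2j+1$ and $\Lh=\Oh(1,-1)$ on $\PP^m\times\PP^m$. Let $W(n)$ be the complement of the zero section in $\Lh^{\oplus(j-1)}\oplus\Lh^{\otimes n}$. Write its points as $(a,a',v)$, with homogeneous coordinates $a,a'$ on the base and $v\in\C^j\setminus0$. The map $(a,a',v)\mapsto([v],[a:v\otimes a'])$ embeds $W(1)$ in a $\PP^{2m+1}$-bundle over $\PP^{j-1}$, with complement of codimension $m+1$. Raising all coordinates except $v_j$ to the $n$th power gives a finite surjection $W(n)\to W(1)$. So $W(n)$ is $m$-projective. Let $R$ be a general linear section of dimension $m$, and lift a sphere in a fiber of $W(n)\to\PP^m\times\PP^m$ to $R$.

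The variety $R$ is simply connected. The Euler class of our bundle is $nc_1(\Lh)^j$. The Gysin sequence shows that $H^{2j-1}(R;\Q)=0$, that $c_1(\Lh)^j$ has order exactly $n$ in $H^{2j}(R;\Z)$, and that restriction to the sphere is injective on $H^{2j-1}(R;\Q/\Z)$.

Let $c\in\Omega^1(R)$ be the first Chern class of $\Lh$. The bundle has a nowhere vanishing section over $R$. Hence $0=c^{j-1}[n](c)=c^j(n+\text{nilpotent})$, and $\beta=c^j$ is torsion. So $\varphi_{\MUlog}(\beta)=\lambda(b)$ for some $b$. The image of $b$ in $H^{2j-1}(R;\Q/\Z)$ has Bockstein $\pm c_1(\Lh)^j$. Therefore $b$ restricts to an element of order exactly $n$ on the sphere. It remains to replace $\beta$ and $b$ by a suitable multiple.
\end{proof}

\subsection{The inversion theorem}

\begin{theorem}\label{mainthm}
Let $K$ be a connected finite complex and $d\ge\max(\dim K,1)$. There are a smooth projective variety $X$ of dimension $d$ and a map $f\colon K\to X$ with a stable retraction $r$ such that, for all $p\in\Z$,
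\begin{enumerate}
\item[(1)] $r^*MU^{2p}(K)\subseteq\varphi_{MU}(\Omega^p(X))$;
\item[(2)] $r^*(MU^{2p-1}(K)\otimes\R/\Z)\subseteq\Phi_{MU}(\Omalg^p(X))$.
\end{enumerate}
Suppose that $H^1(K;\Q)=0$ and that a finite subgroup $G\subseteq MU^{2p-1}(K)\otimes\R/\Z$ is given for some $p$. Then one can instead achieve {\rm(1)} together with
\begin{enumerate}
\item[(2$'$)] $r^*G=\Phi_{MU}(\widetilde G)$ for a finite subgroup $\widetilde G\subseteq\Omtop^p(X)$, while $f^*\Phi_{MU}$ vanishes on $\Omalg^*(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a rational solution.} A nonzero multiple of every odd cohomology class of $K$ is pulled back from a sphere \cite{serre}. So there are maps $K\to S^{2j_i-1}$, $1\le i\le s$, such that the pullbacks $u_i$ of the fundamental classes form a basis of $H^{\mathrm{odd}}(K;\Q)$. The corresponding classes $w_i\in MU^{2j_i-1}(K)$ satisfy $\ch(w_i)=u_i\otimes1$. They form a basis of $MU^{\mathrm{odd}}(K)_\Q$ over $\LL_\Q$. Let $g_0\colon K\to Y_0$ be as in Proposition \ref{even}.

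For (2), let $S^{2j_i-1}\to Y_i$ be as in Lemma \ref{quadrics}. Choose $\tau_i\in H^{2j_i-1}(Y_i;\Q)$ with value $1$ on the sphere.

For (2$'$), all $j_i$ are at least $2$. Choose $n$ such that $G$ lies in the $\LL$-span of the elements $w_i\otimes\frac1n$. Let $R_i$, $\beta_i$, $b_i$ be given by Lemma \ref{torsioncycle} for $j_i$ and $n$. Let $T_i\subset\PP^{2j_i}$ be hypersurfaces of large degree such that Lemma \ref{general} applies to every nonempty subtuple and every cohomology group $H$ of $Y_0\times\prod R_i$. Choose maps $S^{2j_i-1}\to T_i$ and classes $\tau_i\in H^{2j_i-1}(T_i;\Q)$ with value $1$ on these spheres. Put $Y_i=R_i\times T_i$, and map $S^{2j_i-1}$ diagonally into it.

In both cases we obtain a map $g\colon K\to Y=Y_0\times\dots\times Y_s$. Define a section $\sigma$ of $g^*$ on rational cohomology as follows. In odd degrees let $\sigma(u_i)=\tau_i$. In even degrees let $\sigma$ take values in the classes of rational algebraic cycles on $Y_0$, which is possible by the choice of $g_0$. In case (2$'$), the class $b_i-[\tau_i/n]\in MU^{2j_i-1}(Y;\Q/\Z)$ vanishes on $K$, where $[\tau_i/n]$ denotes the reduction of the rational class $\frac1n\tau_i\otimes1$. We lift it to a class $e_i\in MU^{2j_i-1}(Y,K;\Q/\Z)$.

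Let $x_a\in MU^{2p_a}(K)$, with $p_a\ge1$, be finitely many classes which together with $1$ generate $MU^{2*}(K)$ over $\LL$. Choose $\gamma_a\in\Omega^{p_a}(Y)$ with $g^*\varphi_{MU}(\gamma_a)=x_a$. For a homogeneous additive basis $(l_k)$ of $\LL$, Lemma \ref{denominators} allows us to write
\[
(\sigma\otimes1)\ch(x_a)-\ch(\gamma_a)=\sum_k\cl(\delta_{ak})\otimes l_k
\]
with finitely many $\delta_{ak}\in CH^*(Y)_\Q$. The left hand side vanishes on $K$, and so does each $\cl(\delta_{ak})$.

\emph{Step 2: the retraction.} Let $t\ge1$ annihilate the torsion subgroups of the groups $MU^{2p_a}(K)$. We apply Proposition \ref{approx} in dimension $d+1$ to the class $e_\sigma$ of Lemma \ref{retraction}, to the $e_i$ in case (2$'$), and to the cycles $\delta_{ak}/(tN_{d+1})$. We obtain $\pi_1\colon X_1\to Y$ and $f_1\colon K\to X_1$, and a stable retraction $r_1$ which induces $\pi_1^*\sigma$.

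By Lemma \ref{denominators} there are $\epsilon_a\in\Omega^{p_a}(X_1)$ such that $\gamma_a'=\pi_1^*\gamma_a+t\epsilon_a$ has the same character as $r_1^*x_a$. The restriction of $\varphi_{MU}(\epsilon_a)$ to $K$ has character zero, so it is killed by $t$. Hence
\[
y_a=\varphi_{MU}(\gamma_a')-r_1^*x_a
\]
is a torsion class which vanishes on $K$. Because of the retraction, the relative cohomology of $(X_1,K)$ is the kernel of $f_1^*$ in every theory. So $y_a$ is a torsion element of $MU^{2p_a}(X_1,K)$.

\emph{Step 3: removing the torsion error.} If $p_a\ge2$, then $y_a$ is the Bockstein of a class in $E_a^0(X_1,K;\Q/\Z)$, where $E_a=\Sigma^{2p_a-1}MU$.

If $p_a=1$, the image of $y_a$ in $H^2(X_1;\Z)$ is the Chern class of a torsion algebraic line bundle which is topologically trivial on $K$. We subtract the cobordism Chern class of this bundle from $\gamma_a'$. The new class $y_a$ is still torsion and vanishes on $K$, and it lifts to $(\tau_{\ge2}MU)^2(X_1,K)$. The lift is torsion, since $\tau_{\ge2}MU\to MU$ is rationally split injective. So it is the Bockstein of a class in $E_a^0(X_1,K;\Q/\Z)$, where now $E_a=\Sigma\tau_{\ge2}MU$.

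In either case $\pi_iE_a=0$ for $i\le1$. A second application of Proposition \ref{approx} gives a variety $X_2\to X_1$ of dimension $d+1$ and a lift $f_2$ of $f_1$ such that all $y_a$ vanish on $X_2$. Let $X\subset X_2$ be a very general hypersurface of large degree. The inclusion is $d$-connected, so $f_2$ lifts up to homotopy to a map $f\colon K\to X$. Let $r$ and $\pi\colon X\to Y$ be the composites of $X\to X_1$ with $r_1$ and $\pi_1$. Then $r$ is a stable retraction of $f$. The classes $r^*1$ and $r^*x_a$ are algebraic, which proves (1).

\emph{Step 4: the Abel-Jacobi invariants.} We have $\ch(r^*w_i)=\pi^*\tau_i\otimes1$. In case (2), it follows from Lemma \ref{quadrics} that $r^*(w_i\otimes c)$ lies in $\Phi_{MU}(\Omalg^{j_i}(X))$ for every $c\in\R/\Z$. The elements $w_i\otimes c$ generate $MU^{\mathrm{odd}}(K)\otimes\R/\Z$ over $\LL$. This proves (2).

In case (2$'$), the classes $e_i$ vanish on $(X,K)$. Therefore
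\[
\varphi_{\MUlog}(\pi^*\beta_i)=\lambda(\pi^*b_i)=\lambda(\pi^*[\tau_i/n])=r^*(w_i\otimes\tfrac1n).
\]
The right hand side lies in the Jacobian. So $\pi^*\beta_i$ is a torsion element of $\Omtop^{j_i}(X)$ with invariant $r^*(w_i\otimes\frac1n)$. Suitable $\LL$-linear combinations of these cycles generate a finite group $\widetilde G$ with $\Phi_{MU}(\widetilde G)=r^*G$.

By Lemma \ref{algtrivial}, it remains to show that $f^*\Hab(X)=0$. Only the odd degrees between $3$ and $d$ matter. In these degrees $\Hab(X)$ is the restriction of $\Hab(X_2)$, by the Lefschetz theorem and, in degree $d$, by Lemma \ref{general}. The variety $Y$ is simply connected, so part (3) of Proposition \ref{approx} holds in both applications. Morphisms of Hodge structures preserve $\Hab$. Hence $f^*\Hab(X)\subseteq g^*\Hab(Y)$.

Decompose $H^{\mathrm{odd}}(Y;\Q)$ by the K\"unneth formula. By the choice of the $T_i$, the summands which involve the middle cohomology of some $T_i$ do not contribute to $\Hab(Y)$. Each of the other summands has a factor of odd degree from $Y_0$ or from some $R_i$. Such a factor vanishes on $K$. For $Y_0$ this is part of Proposition \ref{even}. For $R_i$ it holds because $K\to R_i$ factors through $S^{2j_i-1}$ and $H^{2j_i-1}(R_i;\Q)=0$. Thus $g^*\Hab(Y)=0$.
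\end{proof}

For a map of spectra $MU\to E$, we let $\Phi_E(\alpha)$ be the image of $\Phi_{MU}(\alpha)$ in $E^{2p-1}(X)\otimes\R/\Z$. For the Thom map $MU\to H\Z$ this is $\Phi(\theta\alpha)$. The map $r^*$ is split injective and natural in $E$. So the theorem has the following consequences.

\begin{cor}
\begin{enumerate}
\item For $u\in H^{2p}(K;\Z)$, the class $r^*u$ is the class of an algebraic cycle on $X$ if and only if $u$ lifts to $MU^{2p}(K)$.
\item Fix $p$ and maps of spectra $MU\to E$ and $MU\to E'$. Then $\ker\Phi_E\subseteq\ker\Phi_{E'}$ on $\Omtop^p(X)$ for all smooth projective $X$ if and only if the corresponding inclusion of kernels holds on $MU^{2p-1}(K)\otimes\R/\Z$ for all finite complexes $K$.
\end{enumerate}
\end{cor}

\begin{remark}
The bound on $d$ is sharp. Let $K=S^k$ with $k\ge3$, and let $\dim X<k$. By the hard Lefschetz theorem, every class in $H^k(X;\Q)$ is a multiple of the hyperplane class. So it vanishes on $K$, and no stable retraction exists. The hypothesis $H^1(K;\Q)=0$ is necessary for (2$'$), because algebraically trivial divisors fill out $J^1(X)$.
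\end{remark}

\section{Griffiths groups and the Brown-Peterson tower}

For $\alpha\in\Omtop^p(X)$, the class $\clh(\theta\alpha)$ is the image of $\Phi_{MU}(\alpha)$ modulo $\LL^{<0}\cdot\MUh^*(X)$. A sum of multiples of classes outside the Jacobian may lie in the Jacobian. So it is not enough to compute modulo $\LL^{<0}\cdot J_{MU}^*(X)$. We first construct an obstruction which takes this into account.

\subsection{An obstruction}

Let $a_i\in\pi_{2i}MU$, $i\ge1$, be polynomial generators. Let $C$ be the cofiber of the map
\[
(a_i)\colon P=\bigvee_{i\ge1}\Sigma^{2i}MU\longrightarrow MU.
\]
The Thom map factors through a map $C\to H\Z$. We call a map of spectra $\kappa\colon H\Z\to F$ \emph{admissible} if it vanishes on $C$ and all homotopy groups of $F$ are finite.

\begin{lemma}\label{detect}
Let $K$ be a finite complex for which $H^{2p-1}(K;\Z)$ is torsion free, and let $f\colon K\to X$ satisfy $f^*\Phi_{MU}(\Omalg^p(X))=0$. Let $\alpha\in\Omtop^p(X)$. Assume that $f^*\Phi_{MU}(\alpha)$ is represented by a class in $MU^{2p-1}(K)_\Q$ whose image $u\in H^{2p-1}(K;\Q)$ is integral. If $\clh(\theta\alpha)\in\clh(\CHalg^p(X))$, then $\kappa(u)=0$ for every admissible $\kappa$.
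\end{lemma}

\begin{proof}
Let $D$ be the fiber of $\kappa$. The map $D\to H\Z$ is a rational equivalence, so $D$ is rationally even. The Thom map lifts to a map $MU\to C\to D$ whose composite with each $a_i$ is null. By \S\ref{formal}, the induced map $\MUh^p(X)\to\widehat D^p(X)$ vanishes on $\LL^{<0}\cdot\MUh^*(X)$.

By assumption there is an $\alpha'\in\Omalg^p(X)$ such that $\Phi_{MU}(\alpha-\alpha')$ lies in $\LL^{<0}\cdot\MUh^*(X)$. The sequence \eqref{ses} for $D$ gives $\Phi_D(\alpha-\alpha')=0$. Restricting to $K$, we find that $u$ vanishes in $D^{2p-1}(K)\otimes\R/\Z$. Since $H^{2p-1}(K;\Z)$ is torsion free, this means that $u$ lifts to $D^{2p-1}(K)$.
\end{proof}

Fix a prime $\ell$, and let $Q_i$ be the Milnor operation of degree $2\ell^i-1$.

\begin{lemma}\label{milnor}
For all $i$ and $j$, reduction modulo $\ell$ followed by $Q_jQ_i$ is admissible.
\end{lemma}

\begin{proof}
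Let $\iota\in H^0(C;\F_\ell)$ be the class of $C\to H\Z\to H\F_\ell$. The cohomology of $MU$ lies in even degrees. So $Q_i\iota$ vanishes on $MU$ and comes from $\Sigma P$. The cohomology of $\Sigma P$ lies in odd degrees, and hence $Q_j$ vanishes on it.
\end{proof}

\subsection{The sharp codimension}

Let $\BP{n}$ be the truncated Brown-Peterson spectrum at $\ell$, with coefficients $\Z_{(\ell)}[v_1,\dots,v_n]$ and its usual map from $MU$. Put $\BP{-1}=H\F_\ell$, $v_0=\ell$ and
\[
\nu_n=1+\ell+\dots+\ell^n.
\]
We use two results of Wilson \cite[Part II]{wilson}. First, the connecting map of the cofiber sequence
\begin{equation}\label{vn}
\Sigma^{2\ell^m-2}\BP{m}\xrightarrow{\ v_m\ }\BP{m}\longrightarrow\BP{m-1}
\end{equation}
covers a nonzero multiple of $Q_m$ in cohomology modulo $\ell$. Second, the map of spaces $\Omega^\infty\Sigma^kBP\to\Omega^\infty\Sigma^k\BP{m}$ has a section for $k\le2\nu_m$.

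\begin{theorem}\label{tower}
Let $n\ge0$ and $p\ge1$.
\begin{enumerate}
\item Let $p\le\nu_n+1$. If $\alpha\in\Omtop^p(X)$ and $\Phi_{\BP{n}}(\alpha)=0$, then $\clh(\theta\alpha)$ has finite order prime to $\ell$.
\item Let $p\ge\nu_n+2$. There are a smooth projective variety $X$ of dimension $2p+2\ell^{n+1}+2\ell^{n+2}-3$ and a torsion cycle $\alpha\in\Omtop^p(X)$ with $\Phi_{\BP{n}}(\alpha)=0$ and $\Phi(\theta\alpha)=0$, such that the order of $\clh(\theta\alpha)$ modulo $\clh(\CHalg^p(X))$ is divisible by $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Represent $\Phi_{MU}(\alpha)$ by $\xi\in MU^{2p-1}(X)_\R$. The map $MU\to\BP{n}$ is surjective on rational homotopy groups, with kernel contained in $\LL^{<0}_\Q$. The image of $\xi$ in $\BP{n}^{2p-1}(X)_\R$ comes from $\BP{n}^{2p-1}(X)$. So we may change $\xi$ by an element of $\LL^{<0}\cdot MU^*(X)_\R$, without changing this image, and assume that $\xi$ is rational. Let $y\in MU^{2p-1}(X;\Z/\ell^\infty)$ be the $\ell$-primary part of its reduction. Since $\lambda$ is $\LL$-linear, it suffices to show that $y\in\LL^{<0}\cdot MU^*(X;\Z/\ell^\infty)$. By Quillen's splitting of $MU_{(\ell)}$, we may replace $MU$ by $BP$ and $\LL^{<0}$ by $(v_1,v_2,\dots)$.

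For $2\le k\le2\nu_m$, Wilson's section is a map of simply connected spaces. It induces a section on the homotopy fibers of their rationalization maps. Hence
\begin{equation}\label{onto}
BP^{k-1}(X;\Z/\ell^\infty)\to\BP{m}^{k-1}(X;\Z/\ell^\infty)
\end{equation}
is surjective for these $k$.

The class $y$ vanishes in $\BP{n}$-cohomology. Suppose that it vanishes in $\BP{m-1}$-cohomology for some $m>n$. By \eqref{vn}, its image in $\BP{m}$-cohomology is $v_my'$ for a class $y'$ of degree $k-1$, where
\[
k=2p+2\ell^m-2\le2\nu_n+2\ell^m\le2\nu_m.
\]
Lift $y'$ along \eqref{onto} and subtract $v_m$ times the lift from $y$. The result vanishes in $\BP{m}$-cohomology. For large $m$, the map from $BP^{2p-1}(X;\Z/\ell^\infty)$ to $\BP{m}^{2p-1}(X;\Z/\ell^\infty)$ is injective for dimension reasons. So the process ends with zero after finitely many steps.

(2) Let $x_1,\dots,x_{n+3}$ be a basis of $H^1(B(\Z/\ell)^{n+3};\F_\ell)$, with Bocksteins $y_j$. Apply the connecting maps of \eqref{vn} for $m=0,\dots,n$ to the product $x_1\cdots x_{n+3}$. We obtain a class $v$ of degree $2\nu_n+2$ in $\BP{n}$-cohomology, as in \cite{quickbp}. The $Q_i$ are derivations with $Q_ix_j=y_j^{\ell^i}$ and $Q_iy_j=0$. So the reduction $\bar v$ of $v$ to cohomology modulo $\ell$ satisfies, up to a unit,
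\[
Q_{n+2}Q_{n+1}\bar v=Q_{n+2}\cdots Q_0(x_1\cdots x_{n+3})=\pm\det\bigl(y_j^{\ell^i}\bigr)_{0\le i\le n+2,\ 1\le j\le n+3}\ne0.
\]
Let $B$ be a finite skeleton of the classifying space whose dimension is the degree of this determinant. The determinant remains nonzero on $B$. Since $\BP{n}$ is connective, $v$ comes from the quotient $B'$ of $B$ by its $(2\nu_n+1)$-skeleton. Put
\[
K=\Sigma^{2(p-\nu_n)-3}B'.
\]
This complex has the dimension stated in (2). It is $(2p-2)$-connected, so $H^{2p-1}(K;\Z)$ is torsion free. The class on $B'$ suspends to a class $v'\in\BP{n}^{2p-1}(K)$. After multiplying $v'$ by an integer prime to $\ell$, we may assume that its image $u\in H^{2p-1}(K;\Z_{(\ell)})$ is integral. We have $Q_{n+2}Q_{n+1}u\ne0$.

Choose $\xi\in MU^{2p-1}(K)_\Q$ which maps to $v'\otimes1$, and let $x\in MU^{2p-1}(K)\otimes\Q/\Z$ be its reduction. The images of $x$ in $\BP{n}^{2p-1}(K)\otimes\R/\Z$ and $H^{2p-1}(K;\Z)\otimes\R/\Z$ vanish. Theorem \ref{mainthm}\,(2$'$) gives $X$ and a torsion cycle $\alpha\in\Omtop^p(X)$ with $\Phi_{MU}(\alpha)=r^*x$. Hence $\Phi_{\BP{n}}(\alpha)=0$ and $\Phi(\theta\alpha)=0$. If $m\,\clh(\theta\alpha)\in\clh(\CHalg^p(X))$, then $mQ_{n+2}Q_{n+1}u=0$ by Lemmas \ref{detect} and \ref{milnor}. So $\ell$ divides $m$.
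\end{proof}

Compared with the classical invariant alone, the additional information can be an arbitrary finite abelian group.

\begin{theorem}\label{groups}
For $p\in\{1,2\}$, every $\alpha\in\Omtop^p(X)$ with $\Phi(\theta\alpha)=0$ satisfies $\clh(\theta\alpha)=0$. For $p\ge3$ and every finite abelian group $A$, there are a smooth projective variety $X$ and a finite subgroup $\widetilde G\subseteq\Omtop^p(X)$ with the following properties.
\begin{enumerate}
\item $\Phi_E$ vanishes on $\widetilde G$ for every $k$ and every map $MU\to E=\Sigma^kH\Z$. In particular, the cycles in $\theta(\widetilde G)$ have trivial Deligne class.
\item The image of $\theta(\widetilde G)$ in $\clh(CH^p(X))/\clh(\CHalg^p(X))$ has $A$ as a quotient.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{tower}\,(1) for $n=0$ and all $\ell$. For the second we may assume that $A=(\Z/N)^s$.

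Let $\Gamma=(\Z/N)^3$. By the K\"unneth formula, $H^4(B\Gamma;\Z)\cong(\Z/N)^7$. By Landweber \cite{landweber}, we have
\[
MU^*(B\Gamma)=\LL[[c_1,c_2,c_3]]/([N](c_1),[N](c_2),[N](c_3)),
\]
where the $c_i$ are first Chern classes of line bundles. So the image of $MU^4(B\Gamma)$ in $H^4(B\Gamma;\Z)$ has six generators, and there is a class $v\in H^4(B\Gamma;\Z)$ of order $N$ modulo this image. The wedge $P$ is also a product, and $MU^{\mathrm{odd}}(B\Gamma)=0$. Hence $MU^4(B\Gamma)\to C^4(B\Gamma)$ is surjective. Let $F_0$ be the cofiber of $C\to H\Z$. It follows that the image of $v$ in $F_0^4(B\Gamma)$ has order $N$.

The spectrum $F_0$ has finitely generated homotopy groups. The inclusions between the finite skeleta of $B\Gamma$ vanish on reduced rational cohomology, so their images on reduced $F_0$-cohomology are finite. Thus there is no $\lim^1$ term, and the image of $v$ has order $N$ in $F_0^4(B)$ for some finite skeleton $B$. This group is finitely generated. So the image of $v$ still has order $N$ in $(F_0/m)^4(B)$ for a suitable $m\ge1$. The map $\kappa\colon H\Z\to F_0/m$ is admissible.

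The class $v$ comes from the quotient $B'$ of $B$ by its $3$-skeleton. Let $K$ be the wedge of $s$ copies of $\Sigma^{2p-5}B'$, and let $u_1,\dots,u_s$ be the resulting elements of the torsion free group $H^{2p-1}(K;\Z)$. Then $\kappa(\sum m_iu_i)=0$ only if $N$ divides all $m_i$.

Let $G\subseteq MU^{2p-1}(K)\otimes\Q/\Z$ be generated by the reductions of the classes with characters $u_i\otimes1$. A map $MU\to\Sigma^kH\Z$ sends $u_i\otimes1$ to zero if $k\neq0$, and to an integer multiple of $u_i$ if $k=0$. So the group $\widetilde G$ of Theorem \ref{mainthm}\,(2$'$) satisfies (1).

Given $\alpha\in\widetilde G$, represent $f^*\Phi_{MU}(\alpha)$ by $\sum m_iu_i\otimes1$. By Lemma \ref{detect}, all $m_i$ are divisible by $N$ whenever $\clh(\theta\alpha)\in\clh(\CHalg^p(X))$, and in particular when $\alpha=0$. So $\alpha\mapsto(m_i\bmod N)$ is a well-defined surjection onto $A$, and it factors through the group in (2).
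\end{proof}

\begin{remark}
The smallest case of Theorem \ref{tower}\,(2) is a torsion cycle of codimension $3$ on a variety of dimension $15$. The codimensions in Theorems \ref{tower} and \ref{groups} are optimal. We do not claim this for the dimensions of the varieties in these two theorems.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alexandrou} T. Alexandrou, \emph{Torsion in Griffiths groups}, arXiv:2303.04083.

\bibitem{ah} M. F. Atiyah, F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962), 25--45.

\bibitem{csst} D. Carchedi, S. Scherotzke, N. Sibilla, M. Talpo, \emph{Kato-Nakayama spaces, infinite root stacks and the profinite homotopy type of log schemes}, Geom. Topol. 21 (2017), 3093--3158.

\bibitem{hodge} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971), 5--57; 44 (1974), 5--77.

\bibitem{weil} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

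\bibitem{donagi} R. Donagi, \emph{Group law on the intersection of two quadrics}, Ann. Scuola Norm. Sup. Pisa (4) 7 (1980), 217--239.

\bibitem{di} D. Dugger, D. C. Isaksen, \emph{Topological hypercovers and $\A^1$-realizations}, Math. Z. 246 (2004), 667--689.

\bibitem{ehksy} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo, M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020), e14.

\bibitem{gabber} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994), 325--335.

\bibitem{ggn} D. Gepner, M. Groth, T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015), 3107--3153.

\bibitem{gm} M. Goresky, R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{griffiths} P. A. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969), 460--541.

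\bibitem{hausquick} K. B. Haus, G. Quick, \emph{Geometric pushforward in Hodge filtered complex cobordism and secondary invariants}, arXiv:2303.15899.

\bibitem{hq} M. J. Hopkins, G. Quick, \emph{Hodge filtered complex bordism}, J. Topol. 8 (2015), 147--183.

\bibitem{kp} A. Krishna, J. Park, \emph{Algebraic cobordism theory attached to algebraic equivalence}, J. K-Theory 11 (2013), 73--112.

\bibitem{landweber} P. S. Landweber, \emph{Coherence, flatness and cobordism of classifying spaces}, Proc. Advanced Study Institute on Algebraic Topology, Aarhus, 1970, 256--269.

\bibitem{lm} M. Levine, F. Morel, \emph{Algebraic Cobordism}, Springer, 2007.

\bibitem{lurie} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{ms} D. McDuff, G. Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976), 279--284.

\bibitem{os} J. C. Ottem, F. Suzuki, \emph{A pencil of Enriques surfaces with non-algebraic integral Hodge classes}, Math. Ann. 377 (2020), 183--197.

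\bibitem{quick} G. Quick, \emph{An Abel-Jacobi invariant for cobordant cycles}, Doc. Math. 21 (2016); arXiv:1503.08449.

\bibitem{quickbp} G. Quick, \emph{Examples of non-algebraic classes in the Brown-Peterson tower}, Math. Z. 293 (2019), 25--37.

\bibitem{quillen} D. Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971), 29--56.

\bibitem{reid} M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem{schreieder} S. Schreieder, \emph{Infinite torsion in Griffiths groups}, arXiv:2011.15047.

\bibitem{serre} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953), 258--294.

\bibitem{sv} C. Soul\'e, C. Voisin, \emph{Torsion cohomology classes and algebraic cycles on complex projective manifolds}, Adv. Math. 198 (2005), 107--127.

\bibitem{totaro} B. Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. 10 (1997), 467--493.

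\bibitem{voisin} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.

\bibitem{wilson} W. S. Wilson, \emph{The $\Omega$-spectrum for Brown-Peterson cohomology}, Part I, Comment. Math. Helv. 48 (1973), 45--55; Part II, Amer. J. Math. 97 (1975), 101--123.

\end{thebibliography}

\end{document}
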